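\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title{Hodge endomorphisms of non-projective K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hodge endomorphism algebras of compact K\"ahler manifolds with $h^{2,0}=1$ are exactly the totally real number fields and their quadratic extensions. No polarization or symplectic structure is assumed. The number of real embeddings of the quadratic extensions is bounded geometrically, and this bound singles out the Salem fields in the hyperk\"ahler case. For an arbitrary compact K\"ahler manifold, we show that the degree of a field of Hodge endomorphisms over its largest totally real subfield is bounded in terms of $h^{2,0}$ alone.
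\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold. Its transcendental Hodge structure $T_X$ is the smallest sub-Hodge structure of $H^2(X,\QQ)$ whose complexification contains $H^{2,0}(X)$. We write $A_X$ for the algebra of Hodge endomorphisms of $T_X$. If $h^{2,0}(X)=1$, then $A_X$ is a number field. Zarhin \cite{Z} proved that it is totally real or CM when $X$ is projective. Bayer-Fluckiger, van Geemen and Sch\"utt \cite[Theorem 1.2]{BGS} treated K3 surfaces of algebraic dimension zero and, more generally, hyperk\"ahler manifolds with pseudo-polarized $T_X$. For these, either $A_X$ is totally real and $\dim_{A_X}T_X\geq 3$, or $A_X$ is a Salem field and $\dim_{A_X}T_X=1$. The dynamical side of their work is continued in \cite{BMS}.

Both theorems start from a rational quadratic form of known signature on $T_X$: a polarization, or the Beauville--Bogomolov--Fujiki form. A general K\"ahler manifold comes with neither. Moreover, Hodge theory alone imposes no restriction on endomorphisms, since every finite-dimensional $\QQ$-algebra is the endomorphism algebra of a complex torus \cite{OZ}.

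\medskip
In this paper we classify $A_X$ for \emph{all} compact K\"ahler manifolds with $h^{2,0}=1$. The answer involves a larger class of fields.

\begin{defn}
A number field is \emph{mixed} if it is a quadratic extension of a totally real field and has both real and non-real embeddings.
\end{defn}

The Salem fields of \cite{BGS} are the mixed fields with exactly two real embeddings. Our first main result is the following.

\begin{theo}\label{main}
Let $X$ be a compact K\"ahler manifold with $h^{2,0}(X)=1$. Set $E=A_X$ and $m=\dim_ET_X$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $T_X$ is simple, $E$ is totally real and $m\geq 3$.
\item[(b)] $T_X$ is simple, $E$ is a CM field and $X$ is projective.
\item[(c)] $T_X$ is simple, $E$ is mixed, $m=1$ and $X$ is not projective.
\item[(d)] $T_X$ is not simple, $E$ is totally real and $X$ is not projective.
\end{enumerate}
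\end{theo}

No field can be removed from any of the four cases.

\begin{theo}\label{existence}
Every totally real field occurs in case {\rm (a)}, with $m=3$ and $X$ non-projective, and also in case {\rm (d)}. Every CM field occurs in case {\rm (b)}, and every mixed field occurs in case {\rm (c)}.
\end{theo}

Thus the fields $A_X$ of non-projective K\"ahler manifolds with $h^{2,0}=1$ are precisely the totally real and the mixed fields. We do not determine all possible values of $m$ in cases (a) and (b).

\medskip
The key step is to construct a rational quadratic form from the cup product. Let $\sigma$ span $H^{2,0}(X)$. Call a non-degenerate symmetric form $q$ on $T_X$ \emph{compatible} if $q(\sigma,\sigma)=0$, $q(\sigma,\bs)>0$, and $T_X^{1,1}$ is the orthogonal complement of $\sigma$ and $\bs$. Denote by $\rk\sigma$ the generic rank of the $2$-form $\sigma$, and by $a(X)$ the algebraic dimension.

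\begin{theo}\label{signature}
Suppose that $h^{2,0}(X)=1$ and that $T_X$ is simple. Then $T_X$ carries a compatible rational form. Let $2+s$ be the least number of positive squares of such a form. Then
\begin{equation}\label{ineq}
s\cdot\rk\sigma\ \leq\ \dim X-a(X),
\end{equation}
and equality is attained for every $s\geq1$. In case {\rm (c)}, the field $E$ has exactly $2s$ real embeddings.
\end{theo}

The next corollary contains \cite[Theorem 1.2]{BGS}, where $\rk\sigma=\dim X$ and $T_X$ is simple.

\begin{coro}\label{salem}
Let $X$ be non-projective with $h^{2,0}(X)=1$ and $\dim X-a(X)<2\rk\sigma$. This inequality holds, for instance, if $\dim X\leq3$ or if $\sigma$ is non-degenerate at some point. Then $A_X$ is totally real, or it is a Salem field and $m=1$.
\end{coro}

Finally we drop the hypothesis on $h^{2,0}$. For a number field $E$, let $E^+$ be its largest totally real subfield. Theorem \ref{main} gives $[E:E^+]\leq2$. This fails as soon as $h^{2,0}=2$, but the index remains bounded, independently of the dimension and of the second Betti number.

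\begin{theo}\label{general}
Let $X$ be any compact K\"ahler manifold and $p=h^{2,0}(X)$. Let $S$ be a subquotient of the Hodge structure $H^2(X,\QQ)$ with $S^{2,0}\neq0$, and let $E$ be a number field acting on $S$ by Hodge endomorphisms. Then
$$[E:E^+]\ \leq\ (9p)^{54p}.$$
For every $p\geq2$ there is an example with $[E:E^+]=(p+1)^2$.
\end{theo}

We have not found the optimal bound for $p\geq2$.

\medskip
Several ingredients come from earlier work. The use of the cohomology algebra to constrain Hodge structures of K\"ahler manifolds goes back to Voisin \cite{Vo}. Once the quadratic form is available, the analysis of the adjoint involution follows \cite{Z} and \cite{BGS}. Our handling of nef classes is modelled on that of Dinh and Sibony \cite{DS} for groups of automorphisms. The examples are non-algebraic variants of Kuga's fibre varieties \cite{Ku}.

\subsubsection*{Organization of the paper}
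Section \ref{s:hodge} collects the facts we need on Hodge groups and K\"ahler cones. In Section \ref{s:forms} we construct a quadratic form over a totally real field. Theorem \ref{main} is proved in Section \ref{s:fields}, where we also compute the Hodge group of a simple $T_X$. Section \ref{s:sign} establishes the inequality \eqref{ineq}. The examples in Section \ref{s:examples} prove Theorem \ref{existence} and the sharpness of \eqref{ineq}. Section \ref{s:general}, which depends only on Section \ref{s:hodge}, contains the proof of Theorem \ref{general}.

\section{Hodge groups and K\"ahler cones}\label{s:hodge}

\subsection{The Hodge--Riemann relations}
Let $n=\dim X\geq2$ and $H=H^2(X,\QQ)$, and fix a K\"ahler class $\omega$. Set
$$v(x)=\int_Xx^n,\qquad b(x,y)=\int_Xxy\,\omega^{n-2}.$$
Writing $\partial_u$ for the derivative in the direction $u$, we have $\partial_x\partial_yv(\omega)=n(n-1)b(x,y)$. The Hodge--Riemann relations say that $b(\alpha,\overline\alpha)>0$ for $0\neq\alpha\in H^{2,0}$, and that
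\begin{equation}\label{HR}
b(u,\overline u)<0\quad\text{if }0\neq u\in H^{1,1}\text{ and }b(u,\omega)=0.
\end{equation}
In particular $b$ is non-degenerate on $H^{1,1}$. Hence, for $0\neq u\in H^{1,1}$, the polynomial $\partial_uv$ does not vanish identically on $H^{1,1}$.

For K\"ahler classes $\omega_1,\dots,\omega_{n-2}$, the form $\int_Xxy\,\omega_1\cdots\omega_{n-2}$ on $H^{1,1}_\RR$ has exactly one positive square \cite{DN}. It therefore has at most one if the $\omega_i$ are nef. A product $\Theta$ of $j$ nef classes is represented by a closed positive current, so $\Theta\neq0$ if and only if $\int_X\Theta\,\omega^{n-j}>0$.

\subsection{The Hodge group}
Let $h:\mathrm U(1)\to\mathrm{GL}(H_\RR)$ act on $H^{i,j}$ by $z^{i-j}$. The Hodge group $G$ is the smallest algebraic $\QQ$-subgroup of $\mathrm{GL}(H)$ whose real points contain the image of $h$. It is connected, but need not be reductive. Its complex Lie algebra contains the operator $\mu$ with eigenvalues $1,0,-1$ on $H^{2,0},H^{1,1},H^{0,2}$.

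For an irreducible analytic subset $Z\subset X$, the polynomial $v_Z(x)=\int_Zx^{\dim Z}$ is rational and $h$-invariant, hence $G$-invariant. By Demailly and P\u aun \cite[Theorem 0.1]{DP}, the K\"ahler cone is a connected component of
\begin{equation}\label{DP}
\{x\in H^{1,1}_\RR:\ v_Z(x)>0\text{ for all }Z\}.
\end{equation}

\begin{lemma}\label{cone}
A connected Lie subgroup of $G(\RR)$ commuting with $h$ preserves the K\"ahler cone.
\end{lemma}

\begin{proof}
It preserves $H^{1,1}_\RR$ and every $v_Z$, hence each connected component of \eqref{DP}.
\end{proof}

\subsection{The case of one holomorphic two-form}
From here to the end of Section \ref{s:sign}, assume that $H^{2,0}=\CC\sigma$. We write $T=T_X$, $E=A_X$, and
$$x=x_+\sigma+x_-\bs+x_0\qquad(x\in H_\CC,\ x_0\in H^{1,1}).$$
The group $\Aut(\CC)$ acts on $H_\CC$ and on polynomials on $H_\CC$; we denote the action of $\gamma$ by a superscript. A rational subspace of $H$ whose complexification contains $\sigma$ is automatically a sub-Hodge structure. Thus $T_\CC$ is spanned by the $\sigma^\gamma$. It follows that the homomorphism $\delta:E\to\CC$ defined by $e\sigma=\delta(e)\sigma$ is injective, so $E$ is a number field.

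\section{Quadratic forms from the cup product}\label{s:forms}

For reasons of type,
$$v(x)=\sum_{j\geq0}(x_+x_-)^jv_j(x_0),$$
where $v_j(x_0)$ is a positive multiple of $\int_X(\sigma\bs)^jx_0^{n-2j}$. Put
$$R(x)=\sum_{j\geq1}j(x_+x_-)^{j-1}v_j(x_0).$$
This is a real polynomial of degree $n-2$, and
$$\partial_\sigma v=x_-R,\qquad\partial_{\bs}v=x_+R,\qquad R(\omega)=R(\omega+\sigma)=R(\omega+\bs)>0.$$

\begin{defn}
Let $U$ be the space of all $u\in H_\CC$ such that $R$ divides $\partial_uv$. Define a bilinear pairing $U\times H_\CC\to\CC$ by
$$\partial_uv(x)=(u,x)\,R(x).$$
\end{defn}

We have $\sigma,\bs\in U$, with $(\sigma,x)=x_-$ and $(\bs,x)=x_+$. For a hyperk\"ahler manifold, Fujiki's relation shows that $U=H_\CC$ and that the pairing is a multiple of the Beauville--Bogomolov--Fujiki form.

For $\xi\in\End(H_\CC)$ and a polynomial $P$, set $D_\xi P(x)=(\partial_{\xi x}P)(x)$. Let $\fa$ be the Lie algebra of all $\xi$ with $D_\xi v=0$. It is defined over $\QQ$. For $u,u'\in U$ it contains
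$$u\wedge u':\ x\longmapsto(u',x)u-(u,x)u',$$
and in particular it contains $\mu=\sigma\wedge\bs$.

\begin{lemma}\label{stable}
The space $U$ is stable under $\fa$, and the pairing is symmetric on $U$.
\end{lemma}

\begin{proof}
Since $\mu\in\fa$, it suffices to consider an eigenvector $\xi\in\fa$ of $\operatorname{ad}\mu$. If the eigenvalue is $\pm2$, the image of $\xi$ lies in $\CC\sigma$ or $\CC\bs$. If it is $1$, then $\xi x=\lambda(x_0)\sigma+x_-u$ for some $u\in H^{1,1}$ and some linear form $\lambda$. The equation $D_\xi v=0$ reads $x_-(\lambda R+\partial_uv)=0$. Hence $u\in U$, and the image of $\xi$ lies in $U$. The eigenvalue $-1$ is treated in the same way.

If the eigenvalue is $0$, then $\xi\sigma=\alpha\sigma$ and $D_\xi x_-=\beta x_-$ for some scalars $\alpha,\beta$. Differentiating $D_\xi v=0$ gives
$$\partial_{\xi u}v=-D_\xi(\partial_uv)\qquad(u\in H_\CC).$$
For $u=\sigma$ this yields $D_\xi R=-(\alpha+\beta)R$. The same identity then shows that $R$ divides $\partial_{\xi u}v$ for every $u\in U$.

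In particular $U=\CC\sigma\oplus(U\cap H^{1,1})\oplus\CC\bs$. For $u\in U\cap H^{1,1}$, both $\partial_uv$ and $R$ are polynomials in $x_+x_-$ and $x_0$. So $(u,\sigma)=(u,\bs)=0$. If also $u'\in U\cap H^{1,1}$, then $x_-\partial_{u'}R=\partial_\sigma\partial_{u'}v=(u',x)\,\partial_\sigma R$. Therefore
$$x_-\,\partial_{u'}\partial_uv=x_-(u,u')R+(u,x)(u',x)\,\partial_\sigma R,$$
which shows that $(u,u')=(u',u)$.
\end{proof}

For $\gamma\in\Aut(\CC)$, the space $U^\gamma$ consists of the $u$ such that $R^\gamma$ divides $\partial_uv$. We write $\partial_uv(x)=(u,x)_\gamma R^\gamma(x)$.

\begin{lemma}\label{conjugates}
Either $U^\gamma=U$ and $R^\gamma\in\CC R$, or $U^\gamma\subset H^{1,1}$ and $(U,U^\gamma)=0$.
\end{lemma}

\begin{proof}
As $\fa$ is rational, $U^\gamma$ is stable under $\fa$, hence under $\mu$. So it contains $\sigma$ or $\bs$, or it lies in $H^{1,1}$.

Suppose that $\sigma\in U^\gamma$; the case of $\bs$ is symmetric. Then $R^\gamma$ divides $x_-R$. If $x_-$ divided $R^\gamma$, every $\partial_uv$ with $u\in U^\gamma$ would vanish on the hyperplane $x_-=0$. But $\dim U^\gamma\geq2$, so $U^\gamma$ contains $\bs$ or some non-zero $u\in H^{1,1}$. This is impossible, because $\partial_{\bs}v(\omega+\sigma)\neq0$ and $\partial_uv$ is non-zero on $H^{1,1}$. Hence $R^\gamma$ divides $R$. The two polynomials are then proportional, and $U^\gamma=U$.

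Suppose that $U^\gamma\subset H^{1,1}$, and take $u\in U$, $u'\in U^\gamma$. Then $(\sigma\wedge u)(u')=(u,u')\sigma$ belongs to $U^\gamma$, so $(u,u')=0$.
\end{proof}

\begin{prop}\label{form}
The field of definition $F\subset\CC$ of $U$ is a totally real number field. After rescaling $\sigma$, the pairing is defined over $F$ and has the following properties. Here $\iota$ is the inclusion of $F$ in $\RR$, and $U_\tau$, $(\ ,\ )_\tau$ are the conjugates under an embedding $\tau:F\to\RR$.
\begin{enumerate}
\item[(i)] $U_\tau\subset H^{1,1}$ for $\tau\neq\iota$, and $(U_\tau,U_{\tau'})_\tau=0$ for $\tau\neq\tau'$.
\item[(ii)] If $0\neq u\in U_\tau\cap H^{1,1}$ and $(u,\omega)_\tau=0$, then $(u,\overline u)_\tau<0$.
\end{enumerate}
\end{prop}

\begin{proof}
Conjugating Lemma \ref{conjugates}, we obtain
\begin{equation}\label{orth}
(U^\gamma,U^{\gamma'})_\gamma=0\quad\text{whenever }U^\gamma\neq U^{\gamma'}.
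\end{equation}
Let $0\neq u\in U^\gamma\cap H^{1,1}$ satisfy $(u,\omega)_\gamma=0$. Differentiating the identity $\partial_uv=(u,\cdot)_\gamma R^\gamma$ at $\omega$ gives
$$n(n-1)\,b(u,x)=(u,x)_\gamma\,R^\gamma(\omega)\qquad(x\in H_\CC).$$
Thus $b(u,\omega)=0$, and \eqref{HR} yields
\begin{equation}\label{neg}
(u,\overline u)_\gamma\,R^\gamma(\omega)<0.
\end{equation}

If $U^\gamma\neq U$, such a vector $u$ exists, since $U^\gamma\subset H^{1,1}$ has dimension at least two. Now $\overline u$ lies in $\overline{U^\gamma}$, which is also a conjugate of $U$. By \eqref{orth} and \eqref{neg}, $\overline{U^\gamma}=U^\gamma$ and $R^\gamma(\omega)\neq0$. The same holds for $U$ itself, as $R$ is real and $R(\omega)>0$. Consequently $\gamma(F)\subset\RR$ for all $\gamma$. Since $F$ is finitely generated, it is a totally real number field.

By Lemma \ref{conjugates}, the line $\CC R$ is defined over $F$. Weak approximation provides a generator $R_0$ of this line, defined over $F$, with $R_0^\tau(\omega)>0$ for all $\tau$. Replacing $\sigma$ by $\lambda\sigma$ multiplies $R$ by $|\lambda|^2$, so we may assume that $R=R_0$. Then (i) follows from Lemma \ref{conjugates} and \eqref{orth}, and (ii) follows from \eqref{neg}.
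\end{proof}

\section{Endomorphism fields and Hodge groups}\label{s:fields}

Let $W\subset U$ be the smallest subspace defined over $F$ that contains $\sigma$. It is spanned by the $\sigma^\gamma$ with $\gamma\in\Aut(\CC/F)$, and it contains $\bs$. If $W_\tau\subset U_\tau$ are its conjugates, then $T_\CC=\sum_\tau W_\tau$.

\subsection{The degenerate case}

\begin{prop}\label{degenerate}
If the pairing is degenerate on $W$, then $T$ is not simple and $\delta(E)\subset F$.
\end{prop}

\begin{proof}
The radical $N$ of $W$ is defined over $F$. It is orthogonal to $\sigma$ and $\bs$, so it lies in $H^{1,1}$. By Proposition \ref{form} (ii), the linear form $(\cdot,\omega)$ is injective on $N$. Hence $N$ is a line. Its conjugates lie in $H^{1,1}$ and span a non-zero space of Hodge classes in $T$, so $T$ is not simple.

Any $F$-rational vector of $W\cap H^{1,1}$ is orthogonal to $\sigma$, hence to $W$ by minimality. It therefore lies in $N$. Now let $e\in E$. Each $\sigma^\gamma$ is an eigenvector of $e$, so $e$ preserves $W$. It also preserves $H^{1,1}$ and $F$-rationality. Hence it acts on $N$ by a scalar $c\in F$. Then $(e-c)W$ is a proper subspace of $W$, defined over $F$ and containing $(\delta(e)-c)\sigma$. This forces $\delta(e)=c$.
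\end{proof}

\subsection{The non-degenerate case}\label{ss:nondeg}
Assume now that $W$ is non-degenerate. By Proposition \ref{form} (i), $T_\CC=\bigoplus_\tau W_\tau$. Let $F$ act on $W_\tau$ through $\tau$, and set
$$q(u,x)=\sum_\tau(u_\tau,x)_\tau\qquad\Bigl(u=\sum_\tau u_\tau\in T_\CC,\ x\in H_\CC\Bigr).$$
Both constructions commute with $\Aut(\CC)$, so they are defined over $\QQ$. We obtain an inclusion $F\subset E$, a compatible form $q$ on $T$, and a decomposition $H=T\oplus T^\perp$ in which $T^\perp$ consists of Hodge classes.

A proper sub-Hodge structure of $T$ has type $(1,1)$. It is thus orthogonal to $\sigma$, hence to $T$, and so it is zero. Therefore $T$ is simple.

As $q$ is $h$-invariant on $T$, the adjoint $e'$ of $e\in E$ lies in $E$. From $q(e\sigma,\bs)=q(\sigma,e'\bs)$ we get $\delta(e')=\overline{\delta(e)}$. Let $E_0$ be the fixed field of this involution. It contains $F$, and $\delta_0=\delta|_{E_0}$ is real. We write $T_\rho\subset T_\CC$ for the eigenspace of an embedding $\rho$ of $E_0$, and $T^\varepsilon$ for that of an embedding $\varepsilon$ of $E$.

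The $T_\rho$ are mutually orthogonal and have the same dimension. This dimension is at least two, because $\sigma,\bs\in T_{\delta_0}$. For $\rho\neq\delta_0$ we have $T_\rho\subset H^{1,1}$. Each $T_\rho$ lies in a single $W_\tau$, so Proposition \ref{form} (ii) gives
\begin{equation}\label{pos}
q(u,\overline u)<0\quad\text{if }0\neq u\in T_\rho\cap H^{1,1}\text{ and }q(u,\omega)=0.
\end{equation}

\begin{prop}\label{fields}
The field $E_0$ is totally real. If $E=E_0$, then $m\geq3$. If $E\neq E_0$, then either $E$ is CM, or $E$ is mixed and $m=1$.
\end{prop}

\begin{proof}
Suppose that $\rho$ is not real. Then $T_\rho\subset H^{1,1}$ contains some $u\neq0$ with $q(u,\omega)=0$. But $\overline u\in T_{\overline\rho}$ is orthogonal to $u$, contrary to \eqref{pos}.

Let $E=E_0$, so that $m\geq2$. We exclude $m=2$ as in \cite[Lemma 3.2]{vG}. If $m=2$, then $T$ has a non-zero $E$-linear skew-adjoint endomorphism. It preserves the two isotropic lines $\CC\sigma$, $\CC\bs$ of $T_{\delta_0}$, and all other $T_\rho$. So it belongs to $E$, whose elements are self-adjoint, a contradiction.

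Let $E\neq E_0$. Then $\delta$ is not real, and each $T^\varepsilon$ is totally isotropic of dimension $m$. If $\varepsilon$ is real, then $T^\varepsilon\subset H^{1,1}$ is stable under complex conjugation. By \eqref{pos}, $q(\cdot,\omega)$ is injective on $T^\varepsilon$, so $m=1$. If no $\varepsilon$ is real, then $E$ is CM.
\end{proof}

The Hodge group has the same description as in the polarized case \cite{Z}.

\begin{prop}\label{hodgegroup}
The group $G$ acts trivially on $T^\perp$. It is the identity component of the group of $E$-linear isometries of $(T,q)$. Thus it is a special orthogonal group over $E_0$ if $E=E_0$, and a unitary group for $E/E_0$ otherwise.
\end{prop}

\begin{proof}
The group $G$ is clearly contained in this group. Let $\fg$ be the complex Lie algebra of $G$. Since $T$ is a simple $G$-module with commutant $E$, the $\fg$-module $T^\delta$ is irreducible.

Under $\operatorname{ad}\mu$ we have $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, where $\fg_{-1}=\bs\wedge A$ and $\fg_1=\sigma\wedge\overline A$ for a subspace $A\subset T^{1,1}$; here $\wedge$ is formed with $q$. By the Poincar\'e--Birkhoff--Witt theorem, the submodule generated by $\sigma$ lies in $\CC\sigma+A+\CC\bs$. Hence $A$ contains $A'=T^\delta\cap T^{1,1}$.

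The elements $\mu$, $\bs\wedge A'$ and $\sigma\wedge\overline{A'}$ generate the factor $\mathfrak{so}(T^\delta)$ if $E=E_0$, and the factor $\mathfrak{gl}(T^\delta)$ otherwise. As $\fg$ is defined over $\QQ$, it also contains the conjugates of this factor. These span the Lie algebra of the $E$-linear isometries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{degenerate} and \ref{fields} give all assertions except those on projectivity. If $X$ is projective, then $T$ is polarizable. It is then semisimple, hence simple by minimality, and $E$ is totally real or CM by \cite{Z}. So $X$ is not projective in cases (c) and (d).

In case (b), $G(\RR)$ contains the group of elements of norm one in $E\otimes\RR$. This is a compact connected torus which commutes with $h$ and fixes no non-zero vector of $T_\RR$. By Lemma \ref{cone}, the average of $\omega$ over this torus is a K\"ahler class in $T^\perp_\RR$. A nearby class in $T^\perp$ is rational and K\"ahler, so $X$ is projective by Kodaira's theorem.
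\end{proof}

\section{Signatures}\label{s:sign}

Suppose that $T$ is simple, so that \S\ref{ss:nondeg} applies. We now regard the $T_\rho$ as real subspaces, and write $x_\rho$ for the component in $T_\rho$ of $x\in H_\RR$. By \eqref{pos}, $q$ has at most one positive square on $T_\rho\cap H^{1,1}_\RR$. Call $\rho$ \emph{hyperbolic} if it has one.

\begin{lemma}\label{count}
The integer $s$ of Theorem \ref{signature} is the number of hyperbolic embeddings. It is zero in case {\rm (b)}. In case {\rm (c)}, the hyperbolic embeddings are those that extend to two real embeddings of $E$.
\end{lemma}

\begin{proof}
Any compatible form is $q(ex,y)$ for some $e\in E_0$ with $\delta(e)>0$. For $\rho\neq\delta_0$, the space $T_\rho$ has dimension at least two and at most one positive square. Changing the sign of $q$ on it cannot lower the number of positive squares. This proves the first assertion.

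Let $E\neq E_0$. If $\rho$ extends to non-real embeddings, then $T_\rho\cap H^{1,1}_\RR$ underlies a complex hermitian space. Its number of positive squares is even, hence zero. Otherwise $T_\rho$ is a hyperbolic plane.
\end{proof}

Let $\rho$ be hyperbolic. By Proposition \ref{hodgegroup}, $G(\RR)$ contains $G_\rho=\SO(T_\rho)^0$. Every $G_\rho$-invariant polynomial on $H_\RR$ is a polynomial in $q(x_\rho,x_\rho)$ and $x-x_\rho$.

\begin{lemma}\label{nef}
If $\rho$ is hyperbolic, then $\omega_\rho$ is nef and $q(\omega_\rho,\omega_\rho)>0$.
\end{lemma}

\begin{proof}
By \eqref{pos}, the orthogonal complement of $\omega_\rho$ in $T_\rho\cap H^{1,1}_\RR$ is negative definite. This gives the inequality.

If $\rho\neq\delta_0$, write $\omega_\rho=u+u'$ with $u,u'\in T_\rho$ isotropic. Since $G_\rho$ commutes with $h$, Lemma \ref{cone} shows that $e^tu+e^{-t}u'+(\omega-\omega_\rho)$ is K\"ahler for all $t\in\RR$. Letting $t\to\pm\infty$, we see that $u$ and $u'$ are nef.

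Let $\rho=\delta_0$. For $t\geq0$, choose $z\in\RR$ with $2z^2=((1+t)^2-1)\,q(\omega_\rho,\omega_\rho)$. The $G_\rho$-invariance of $v_Z$ gives
$$v_Z(\omega+t\omega_\rho)=v_Z(\omega+z\sigma+z\bs).$$
The right hand side is $v_Z(\omega)$ plus a non-negative combination of the numbers $\int_Z(\sigma\bs)^j\omega^{\dim Z-2j}\geq0$. So the ray $\omega+t\omega_\rho$ stays in \eqref{DP}, hence in the K\"ahler cone. Thus $\omega_\rho$ is nef.
\end{proof}

The following is a standard consequence of the mixed Hodge--Riemann relations; compare \cite[\S4]{DS}.

\begin{lemma}\label{exchange}
Let $c,z$ be nef classes and $\Psi$ a product of nef classes. If $\Psi c^2\neq0$ and $\Psi z\neq0$, then $\Psi cz\neq0$.
\end{lemma}

\begin{proof}
Let $\Psi$ have $j$ factors. The form $\beta(x,y)=\int_X\Psi xy\,\omega^{n-2-j}$ on $H^{1,1}_\RR$ has at most one positive square, and $\beta(c,c)>0$. It is therefore negative semidefinite on $c^\perp$. If $\beta(c,z)=0$, then $\beta(z,z)\geq0$ forces $z$ into the kernel of $\beta$. This contradicts $\beta(z,\omega)>0$.
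\end{proof}

\begin{proof}[Proof of Theorem \ref{signature}, except for the equality cases]
Only \eqref{ineq} remains to be shown. All its terms are unchanged under blow-ups. We may thus assume that the algebraic reduction of $X$ is a morphism onto a projective variety. The pull-back $\ell$ of an ample class is a nef Hodge class with $\ell^{a(X)}\neq0$.

Fix a hyperbolic $\rho$ and put $c=\omega_\rho$. Let $\Theta\neq0$ be a product of $j$ nef classes, each fixed by $G_\rho$, and set
$$k(\Theta)=\max\{i:\Theta c^i\neq0\}.$$
This is the degree in the direction $c$ of the $G_\rho$-invariant polynomial $\int_X\Theta x^{n-j}$. Since $q(c,c)\neq0$, it is twice the degree of that polynomial in $q(x_\rho,x_\rho)$. In particular $k(\Theta)$ is even, and $k(1)$ is the total degree of $v$ in the variables $x_\rho$. As $v$ is rational, this degree is the same for all embeddings of $E_0$. For $\delta_0$ it is twice the degree of $v$ in $x_+x_-$, that is, $2\max\{i:\sigma^i\neq0\}$. Hence $k(1)=\rk\sigma$.

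Let $z$ be a nef class fixed by $G_\rho$ with $\Theta z\neq0$. If $i=k(\Theta z)$ were smaller than $k(\Theta)$, parity would give $i+2\leq k(\Theta)$. Then $\Psi=\Theta c^i$ would contradict Lemma \ref{exchange}. So $k(\Theta z)=k(\Theta)$, and by induction $k(\Theta)=\rk\sigma$ for every $\Theta$ as above.

The classes $\ell$ and $\omega_{\rho'}$, for $\rho'\neq\rho$, are fixed by $G_\rho$. Taking the hyperbolic embeddings one at a time, we conclude that
$$\ell^{a(X)}\prod_{\rho\ \mathrm{hyperbolic}}\omega_\rho^{\rk\sigma}\neq0.$$
Hence $a(X)+s\rk\sigma\leq n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{salem}]
Case (b) of Theorem \ref{main} is excluded. In case (c), \eqref{ineq} gives $s=1$, so $E$ has exactly two real embeddings.
\end{proof}

\section{K\"ahler manifolds with prescribed multiplication}\label{s:examples}

\subsection{Families of Kummer manifolds}

\begin{lemma}\label{kummer}
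Let $\pi:\mathcal A\to B$ be a family of complex tori of dimension at least two, with a zero section, over a compact Riemann surface. Let $V$ be the first rational homology group of a fibre. Assume that $V_\RR$ has a monodromy-invariant alternating form inducing a K\"ahler form on every fibre. Then $\mathcal A/\pm1$ has a K\"ahler resolution $X$, and $H^2(X,\QQ)$ is the direct sum of $(\bigwedge^2V^\vee)^{\pi_1(B)}$ and a space of Hodge classes.
\end{lemma}

\begin{proof}
The horizontal leaves of the flat bundle of real tori $\mathcal A\to B$ are holomorphic. The alternating form therefore defines a closed $(1,1)$-form on $\mathcal A$ which vanishes in horizontal directions and is positive on the fibres. Adding a K\"ahler form of $B$ shows that $\mathcal A$ is K\"ahler.

Multiplication by an integer $k$ acts on $H^i(B,R^j\pi_*\QQ)$ by $k^j$. So the Leray spectral sequence degenerates and splits $H^2(\mathcal A,\QQ)$ into three sub-Hodge structures. The invariants of $-1$ are $H^2(B,\QQ)\oplus H^0(B,R^2\pi_*\QQ)$, and the second summand restricts isomorphically onto the monodromy invariants of a fibre.

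Blow up the smooth curve of $2$-torsion points and divide by $\pm1$. The result $X$ is smooth. It is K\"ahler, being a finite quotient of a K\"ahler manifold \cite{Va}. The exceptional divisors contribute only Hodge classes.
\end{proof}

\subsection{Changing the complex structure at one place}
Let $F$ be a totally real field of degree $d\geq2$ with a chosen embedding $\iota$, and let $K$ be a CM quadratic extension of $F$. Let $\mathcal H$ be the $F$-vector space of hermitian $2\times2$ matrices over $K$, with the quadratic form
$$Q\begin{pmatrix}a&z\\ \overline z&b\end{pmatrix}=z\overline z-ab.$$
Each completion $\mathcal H_\tau=\mathcal H\otimes_{F,\tau}\RR$ has signature $(3,1)$.

Let $P\subset\mathcal H_\iota$ be a positive definite plane. It defines a Hodge structure of weight two on the $\QQ$-vector space $\mathcal H$. The isotropic lines of $P_\CC$ have types $(2,0)$ and $(0,2)$, while $P^\perp$ and the $\mathcal H_\tau$ with $\tau\neq\iota$ have type $(1,1)$. The field $F$ acts by Hodge endomorphisms.

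\begin{prop}\label{construction}
For every such $P$ there is a compact K\"ahler manifold $X$ such that $H^2(X,\QQ)$ is the sum of $\mathcal H$ and a space of Hodge classes. It satisfies $\dim X=6d+1$, $a(X)\geq1$ and $\rk\sigma\geq6$.
\end{prop}

\begin{proof}
Extend each $\tau:F\to\RR$ to $K$, and choose $\tau_1\neq\iota$. Give $L=K^3$ a hermitian form $\varphi$ which has signature $(2,1)$ at $\tau_1$ and is positive definite at the other places. Let $\Gamma\subset\mathrm{SU}(\varphi)$ be a torsion-free arithmetic subgroup preserving $\mathcal O_K^3$. It acts freely on the ball $\mathbf B$ of negative lines in $L_{\tau_1}$. The quotient is compact because $\varphi$ is definite at $\iota$, so it is a smooth projective surface. Let $B$ be a smooth hyperplane section. By the Lefschetz theorem, $\pi_1(B)$ maps onto $\Gamma$.

Put $M=K^2$ and $V=L\otimes_KM$, with $\Gamma$ acting on the first factor. Then $V_\RR=\bigoplus_\tau L_\tau\otimes_\CC M_\tau$. Choose $J\in\End_\CC(M_\iota)$ with eigenvalues $i$ and $-i$. For $w\in\mathbf B$, let $J_w$ be $-i$ on the line $w$ and $i$ on $w^\perp$. Define a complex structure on $V_\RR$ by
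$$J_w\otimes1\ \text{ at }\tau_1,\qquad1\otimes J\ \text{ at }\iota,\qquad i\ \text{ at the other places.}$$
Its Hodge filtration depends holomorphically and $\Gamma$-equivariantly on $w$. With the lattice $\mathcal O_K^3\otimes_{\mathcal O_K}\mathcal O_K^2$, we obtain a family of complex tori of dimension $6d$ over $B$.

For $\tau\neq\iota$, let $\psi_\tau$ be a positive definite hermitian form on $M_\tau$. Let $\psi_\iota$ be a hermitian form for which the eigenlines of $J$ are orthogonal, the $i$-eigenline being positive and the other negative. Then $\sum_\tau\operatorname{Im}(\varphi_\tau\otimes\psi_\tau)$ satisfies, up to sign, the hypothesis of Lemma \ref{kummer}. Let $X$ be the resulting manifold. It maps onto $B$, so $a(X)\geq1$.

By Borel's density theorem \cite{Bo}, $\Gamma$ is Zariski dense in $\operatorname{Res}_{F/\QQ}\mathrm{SU}(\varphi)$. Over $\CC$ this group is $\mathrm{SL}_3^d$. The space $V_\CC$ consists of two copies of the standard representation of each factor and two copies of its dual. So the invariant alternating forms have dimension $4d$. They are therefore the forms
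$$\operatorname{Tr}_{K/\QQ}(\eta\,\varphi\otimes\psi),\qquad\psi\in\mathcal H,$$
where $\eta\in K^\times$ is a fixed element with $\overline\eta=-\eta$.

At $\tau\neq\iota$ the complex structure is unitary for $\varphi_\tau$, so $\mathcal H_\tau$ has type $(1,1)$. At $\iota$, use an eigenbasis of $J$. The diagonal matrices then have type $(1,1)$, and the off-diagonal ones form the real part of $H^{2,0}\oplus H^{0,2}$. The non-zero off-diagonal matrices give non-degenerate forms on $L_\iota\otimes M_\iota$, so $\rk\sigma\geq6$. Finally, $\mathrm{SL}_2(\CC)$ acts on $\mathcal H_\iota$ through $\SO(3,1)^0$, which is transitive on positive definite planes. A suitable $J$ therefore gives the plane $P$.
\end{proof}

For this manifold, $T_X$ is the smallest $F$-subspace $W\subset\mathcal H$ with $P\subset W_\iota$, and $F\subset A_X$.

\begin{proof}[Proof of Theorem \ref{existence}]
The field $\QQ$ and the imaginary quadratic fields are realized, in all the required cases, by K3 surfaces; this follows from the surjectivity of the period map and \cite[Proposition 2.4]{BGS}. So we may assume that $F=E^+$ has degree $d\geq2$.

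\emph{Cases {\rm (b)} and {\rm (c)}.} Write $E=F(\sqrt\theta)$, and choose $\iota$ with $\iota(\theta)<0$. Let $W$ consist of the matrices with $z\in F$ and $b=\theta a$. On $W$ we have $Q=z^2-\theta a^2$, so $W$ is isometric to $E$ with its norm form. Take $P=W_\iota$. Multiplication by $E$ preserves the isotropic lines of $P_\CC$. Thus $T_X=W$ and $E\subset A_X$. As $\dim_EW=1$, we get $A_X=E$.

\emph{Case {\rm (a)}.} Let $W$ be the three-dimensional space given by $z\in F$, or let $W=\mathcal H$. The possible $\sigma\in W_\iota\otimes\CC$ fill a non-empty open subset of an irreducible quadric. So we can choose $\sigma$ outside every proper subspace defined over $\overline\QQ$. Then $T_X=W$, and it contains no Hodge class. The eigenspace of $A_X$ containing $\sigma$ is defined over $\overline\QQ$, so it contains $W_\iota\otimes\CC$. Hence $A_X=F$, and $m=3$ or $4$ respectively. Since $Q$ is indefinite on $W_{\tau_1}$, we have $s\geq1$, and $X$ is not projective by \eqref{ineq}.

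\emph{Case {\rm (d)}.} Let $W$ be given by $b=0$. Then $W=K\oplus Ff$ with $f=\operatorname{diag}(1,0)$, and $Q=z\overline z$ on $W$. Take $\sigma=\sigma_0+\lambda f$, where $\sigma_0$ is a non-zero isotropic vector of $K\otimes_{F,\iota}\overline\QQ$ and $\lambda$ is transcendental. The conjugates of $\sigma$ over $F$ span $W_\iota\otimes\CC$, so $T_X=W$. Its space of Hodge classes is $Ff$. Thus $T_X$ is not simple. Since $Ff$ is a vector space over $A_X$, we get $A_X=F$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{signature}]
For $s=1$, equality in \eqref{ineq} holds for K3 surfaces of algebraic dimension zero. For $s=d\geq2$, use case (a) above with $W=\mathcal H$. All $d$ embeddings of $F$ are hyperbolic, and
$$s\rk\sigma+a(X)\geq6d+1=\dim X.\qedhere$$
\end{proof}

\section{Several holomorphic two-forms}\label{s:general}

Let $p=h^{2,0}(X)\geq1$ be arbitrary. To prove Theorem \ref{general}, we first replace $G$ by a rational torus. The K\"ahler cone then restricts how complex conjugation can move the weights of this torus.

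\subsection{Weights}
The first lemma is Mumford's argument for the existence of CM points \cite{Mu}, which does not require $G$ to be reductive.

\begin{lemma}\label{torus}
There is $g\in G(\RR)$ such that $ghg^{-1}$ factors through a torus of $G$ defined over $\QQ$.
\end{lemma}

\begin{proof}
Take a maximal torus of $G_\RR$ containing the image of $h$, and let $\fc$ be the Lie algebra of its centralizer. The map $G(\RR)\times\fc\to\operatorname{Lie}G_\RR$, $(g,\xi)\mapsto\operatorname{Ad}(g)\xi$, is a submersion at $(1,\xi)$ when $\xi$ is regular. So $\operatorname{Ad}(g)\xi$ is rational for some $g$ and some regular $\xi\in\fc$. The generalized kernel of its adjoint action is $\operatorname{Ad}(g)\fc$, which is therefore defined over $\QQ$. The same then holds for the corresponding Cartan subgroup and for its unique maximal torus.
\end{proof}

Let $\mathbf T\subset G$ be the smallest $\QQ$-torus through which $ghg^{-1}$ factors. Let $\psi_1,\dots,\psi_{b_2}$ be its weights on $H$, listed with multiplicities, and put $Y=X_*(\mathbf T)\otimes\RR$. Let $\mathcal C$ be the conjugacy class of complex conjugation in $\operatorname{Gal}(\overline\QQ/\QQ)$.

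\begin{lemma}\label{real weights}
Let $c\in\mathcal C$, and let $\xi\in Y$ be fixed by $c$. For every weight $\psi$ there is a weight $\chi$ with $c\chi=\chi$ and $\langle\psi,\xi\rangle\leq\langle\chi,\xi\rangle$.
\end{lemma}

\begin{proof}
The set of weights is Galois stable, so we may take $c$ to be complex conjugation. The assertion then concerns only the real torus $\mathbf T_\RR$. We may thus replace it by $g^{-1}\mathbf T_\RR\,g$, which commutes with $h$. By Lemma \ref{cone}, the identity component of its real points preserves the K\"ahler cone.

After averaging, we may assume that $\omega$ is fixed by the maximal compact subgroup of this component. Then only weights fixed by $c$ occur in $\omega$. Let $\lambda$ be the maximum of $\langle\chi,\xi\rangle$ over these weights. View $\xi$ as a real operator with eigenvalues $\langle\psi_i,\xi\rangle$. As $t\to+\infty$, we have $e^{t\xi}\omega=O(e^{t\lambda})$.

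For $x\in H^{1,1}_\RR$ and small $\epsilon>0$, the classes $e^{t\xi}(\omega\pm\epsilon x)$ are K\"ahler for all $t$. The nef cone is closed and contains no line, so $e^{t\xi}x=O(e^{t\lambda})$. This settles the weights on $H^{1,1}$.

Let $0\neq\alpha\in H^{2,0}$ have weight $\psi$. Both $\alpha$ and $\overline\alpha$ are eigenvectors of $\xi$ with eigenvalue $\langle\psi,\xi\rangle$. For a large constant $C$, the form $C\omega^2-\alpha\wedge\overline\alpha$ is positive. Since $e^{-t\xi}\omega$ is K\"ahler and $G$ preserves $v$, we find
\begin{align*}
e^{2t\langle\psi,\xi\rangle}\int_X\alpha\overline\alpha\,\omega^{n-2}
&=\int_X\alpha\overline\alpha\,(e^{-t\xi}\omega)^{n-2}
\leq C\int_X\omega^2(e^{-t\xi}\omega)^{n-2}\\
&=C\int_X(e^{t\xi}\omega)^2\omega^{n-2}=O(e^{2t\lambda}).
\end{align*}
Hence $\langle\psi,\xi\rangle\leq\lambda$. This also covers $H^{0,2}$.
\end{proof}

Give $Y$ the Galois-invariant Euclidean norm defined by
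\begin{equation}\label{frame}
\|\xi\|^2=\sum_i\langle\psi_i,\xi\rangle^2,
\end{equation}
and use it to identify $Y$ with its dual. Every non-zero weight $\psi$ satisfies
\begin{equation}\label{norms}
\frac1{2p}\leq\|\psi\|^2\leq1.
\end{equation}
The upper bound follows from \eqref{frame} with $\xi=\psi$. For the lower bound, note that $Y$ is spanned by the Galois conjugates of $g\mu g^{-1}$, by minimality of $\mathbf T$. Each of these has squared norm $2p$, and one of them pairs to $\pm1$ with $\psi$. Now apply the Cauchy--Schwarz inequality.

\subsection{Orbits of complex conjugations}
We need a variant of Dietzmann's lemma \cite{Di}.

\begin{lemma}\label{dietzmann}
If $\mathcal C$ is contained in a union of subgroups $P_1,\dots,P_k$, then the group generated by $\mathcal C$ is contained in the product $P_1\cdots P_k$.
\end{lemma}

\begin{proof}
Label $c\in\mathcal C$ by the least $i$ with $c\in P_i$. Among the shortest expressions $c_1\cdots c_l$ of a given element, choose one whose sequence of labels is lexicographically smallest. The identity $c_jc_{j+1}=c_{j+1}(c_{j+1}c_jc_{j+1})$ shows that the labels are non-decreasing.
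\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{general}]
The group $G$ acts on $S$ and commutes with $E$. Let $\mathcal Y$ be the set of pairs $(\varepsilon,\psi)$, where $\varepsilon:E\to\overline\QQ$ is an embedding and $\psi$ is a non-zero weight of $\mathbf T$ on the $\varepsilon$-eigenspace of $S\otimes\overline\QQ$. This is a finite Galois set, and it is non-empty because $S^{2,0}\neq0$. The number of its elements lying over a weight $\psi$ is at most the multiplicity of $\psi$ in $H$.

For $y=(\varepsilon,\psi)\in\mathcal Y$, put $\nu=\|\psi\|^2$. Let $\mathcal P(y)$ consist of the following subgroups of the Galois group:
\begin{enumerate}
\item[(i)] the stabilizers of the weights $\chi$ with $\langle\chi,\psi\rangle\geq\nu/3$;
\item[(ii)] the stabilizers of the unordered pairs $\{y,y'\}$, where $y'=(\varepsilon',\psi')\in\mathcal Y$ and $\langle\psi',\psi\rangle\leq-\nu/3$.
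\end{enumerate}
By \eqref{frame} and \eqref{norms}, there are at most $9/\nu\leq18p$ such subgroups.

They cover $\mathcal C$. Indeed, let $c\in\mathcal C$. If $\langle c\psi,\psi\rangle\leq-\nu/3$, then $c$ lies in the subgroup of type (ii) given by $y'=cy$. Otherwise, apply Lemma \ref{real weights} to $\xi=\psi+c\psi$. It provides a weight $\chi$ fixed by $c$ such that
$$2\langle\chi,\psi\rangle=\langle\chi,\xi\rangle\geq\langle\psi,\xi\rangle>2\nu/3.$$
So $c$ lies in a subgroup of type (i).

The orbit of $y$ under the stabilizer of $\chi$ in (i) consists of pairs $(\varepsilon',\psi')$ with $\langle\chi,\psi'\rangle\geq\nu/3$. By \eqref{frame} and \eqref{norms}, it has at most $9\|\chi\|^2/\nu^2\leq36p^2$ elements. An orbit in (ii) has at most two elements. Therefore the set
$$\Sigma(y)=\bigcup_{P\in\mathcal P(y)}Py$$
has at most $648p^3$ elements. Moreover $\Sigma(\gamma y)=\gamma\Sigma(y)$ for every $\gamma$ in the Galois group.

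Let $\mathcal N$ be the group generated by $\mathcal C$, and enumerate $\mathcal P(y)$ as $P_1,\dots,P_k$. By Lemma \ref{dietzmann}, every element of $\mathcal N$ has the form $\gamma_1\cdots\gamma_k$ with $\gamma_j\in P_j$. The points $y_0=y$ and $y_j=\gamma_1\cdots\gamma_jy$ satisfy $y_j\in\Sigma(y_{j-1})$. Hence
$$|\mathcal N\varepsilon|\leq|\mathcal Ny|\leq(648p^3)^{18p}\leq(9p)^{54p}.$$
The fixed field of $\mathcal N$ is the field of all totally real numbers, which is Galois over $\QQ$. So $|\mathcal N\varepsilon|=[E:E^+]$.
\end{proof}

The following example completes the proof of Theorem \ref{general}.

\begin{example}
Let $p\geq2$, $k=p+1$ and $K=\QQ(\sqrt{-3})$. By Hilbert's irreducibility theorem, there is an extension $M/K$ of degree $k$ whose Galois closure over $\QQ$ has group $S_k\wr C_2$. Let $\phi_1,\dots,\phi_k$ be the embeddings of $M$ extending a fixed embedding of $K$. Let $A$ be the quotient of $\CC^k$ by the image of $\mathcal O_M$ under $(\phi_1,\overline\phi_2,\dots,\overline\phi_k)$. The cube roots of unity act on $A$. Let $X$ be a K\"ahler resolution of the quotient.

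Then $H^2(X,\QQ)$ is the sum of a space of Hodge classes and the invariant part $S\subset H^2(A,\QQ)$. The space $S_\CC$ has the basis $d\phi_i\wedge d\overline\phi_j$, with $1\leq i,j\leq k$. The elements of type $(2,0)$ are those with $i=1$ and $j\geq2$, so $h^{2,0}(X)=p$.

The Galois group permutes the $k^2$ lines spanned by these elements through the product action of $S_k\wr C_2$, which is primitive since $k\geq3$. The rational endomorphisms of $S$ that are diagonal in this basis therefore form a field $E$ of degree $k^2$, with no subfields other than $\QQ$ and $E$. It acts by Hodge endomorphisms. Complex conjugation sends $(i,j)$ to $(j,i)$, so $E$ is not totally real. Thus $E^+=\QQ$ and $[E:E^+]=(p+1)^2$.
\end{example}

\end{document}
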